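\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Lao}{\Lambda_0}
\newcommand{\Ga}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\pa}{\partial}
\newcommand{\cL}{{\cal L}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\qed}{\hfill\rule{1ex}{1ex}\par\medskip}

\begin{document}

\title{On the local Borel transform and the divergence of
$\vp_4^4$ Perturbation Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We bound the perturbative Schwinger functions of massive $\vp_4^4$-theory
pointwise in the momenta, explicitly in the number of legs and uniformly in
the cutoffs. The rate of growth in the loop order $l$ is any number above
$b/2$, where $b$ is the one-loop coefficient of the $\beta$-function. The
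bounds thus control the Borel transform up to the position $32\pi^2/3$ of the
first renormalon, and they are false for every rate below $b/2$. We also
prove a lower bound $c^l\,l!$ at bounded momenta, for a function with $O(l)$
legs. It implies that the renormalized perturbation series of the generating
functional diverges for a generic source.
\end{abstract}

\section{Introduction}

Two mechanisms are believed to make renormalized $\vp_4^4$ perturbation theory
diverge. For the interaction $\frac{g}{4!}\vp^4$, the large number of graphs
should produce a singularity of the Borel transform at $t=-16\pi^2$, the
instanton [Li]. The growth of the running coupling should produce another one,
the first renormalon [tH], at
\[
t=\frac2b=\frac{32\pi^2}{3}\ ,\qquad\mbox{where}\quad b=\frac{3}{16\pi^2}\ .
\]
The second is closer to the origin. So the coefficients at loop order $l$ are
expected to be of size $(b/2)^l\,l!$, up to powers of $l$.

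That the Borel transform has a positive radius of convergence was proven by
de Calan and Rivasseau [CR1], see also [FMRS], and with flow equations by
Keller [Ke]. The result has been sharpened in two separate directions. David,
Feldman and Rivasseau [DFR], using the Lipatov bound of [MNRS], showed that
the radius is at least $2/b$. This is an asymptotic statement on a given
Schwinger function, which provides neither the dependence on the number of
legs nor logarithmic bounds in the momenta. Kopper [Ko] obtained bounds with
both of these features. His rate of growth is $K^2/4!$ with
$K=6.2\cdot10^5$, which corresponds to a radius below $10^{-10}$, and he
raised the problem of reaching a realistic value.

Lower bounds are known in two and three dimensions [Ja], [CR2]. In four
dimensions the subtractions produce terms of both signs, and we know of no
proof of factorial growth for the sum of all renormalized graphs. For recent
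numerical evidence on the large order behaviour see [DM], [Sh].

We prove two theorems. Theorem 1 gives bounds as uniform as those of [Ko] in
the whole disc of [DFR]. Their growth in the momenta is that of the leading
logarithms, up to an arbitrarily small loss in the rate. Theorem 2 shows that
the factor $l!$ is really present, at arbitrarily small momenta and with all
cutoffs removed, and that the series for the generating functional diverges.
In Theorem 2 the number of legs is allowed to grow with $l$. We do not prove
divergence at a fixed number of legs, nor the existence of the renormalon
singularity.

The upper bound uses neither [DFR] nor [MNRS]. It rests on the following
observation, which we first state informally. If all one-particle irreducible
functions are replaced by their suprema over the momenta, their flow equation
[We], [Mo] is majorized by that of a local potential. Cut off the propagator
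$C$ as $\min(C,\mu^{-2})$, which is Litim's regulator [Lit]. For many legs,
the majorant $V$ of the second field derivative then obeys
\[
V=u+\frac{g}{32\pi^2}\;\pa_u\,\frac{V}{1-V}\ ,\qquad
u=\frac{g\,\vp^2}{2\mu^2}\ .
\]
Linearized at $V=u$, the derivative term maps $(1-u)^{-(3l-1)}$ to
$(3l+1)(1-u)^{-(3l+2)}$. The resulting rate $3/(32\pi^2)$ is worse than
Lipatov's, but it is exactly $b/2$. A closed equation for a local potential
also governs the Hepp bounds of Feynman graphs [Bo], [BP]. The organization of
our induction goes back to [Po], [KKS], [Ko], and the use of a running
coupling to [Ri], [DFR].

For the lower bound we continue analytically in the source until the classical
solution reaches a fold. As in the method of coalescing saddle points [CFU],
the most singular term is then given by a cubic integral in one variable.
It involves no subtractions and has a fixed sign. The upper bound allows us to
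carry this information back to the Taylor coefficients at zero source.

Section 2 fixes the framework. Section 3 contains the cutoff and the
elementary estimates on majorant series. The upper bounds are stated and
proven in Section 4, the lower bounds in Section 5.

\section{Schwinger functions and their flow equations}

We use the regularization and the renormalization conditions of [Ko]. Let
$m>0$, $0\le\La\le\Lao$, $\ka=\La+m$, $\int_q=\int d^4q/(2\pi)^4$ and
\begin{equation}
C^{\La,\Lao}(q)=\int_{\Lao^{-2}}^{\La^{-2}}d\alpha\ e^{-\alpha(q^2+m^2)}\ .
\label{cov}
\end{equation}
The bare action $L^{\Lao,\Lao}$ is $\frac g{4!}\int\vp^4$ plus counterterms
proportional to $\int\vp^2$, $\int(\pa\vp)^2$ and $\int\vp^4$. The effective
action is the formal series defined by $L^{\La,\Lao}(0)=0$ and
\[
e^{-L^{\La,\Lao}(\vp)/\hbar}=\mbox{const}\int d\gamma(\phi)\
e^{-L^{\Lao,\Lao}(\vp+\phi)/\hbar}\ ,
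\]
where $\gamma$ is the Gaussian measure of covariance $\hbar\,C^{\La,\Lao}$.
We expand it as
\[
L^{\La,\Lao}=\sum_l\hbar^lL_l^{\La,\Lao}\ ,\qquad
L_l^{\La,\Lao}(\vp)=\sum_{n\ge1}\int_{p_1,\ldots,p_{2n-1}}
\cL^{\La,\Lao}_{2n,l}(p)\ \hat\vp(p_1)\cdots\hat\vp(p_{2n})\ .
\]
Here $p=(p_1,\ldots,p_{2n})$ with $\sum p_i=0$. The counterterms are fixed by
\begin{equation}
\cL^{0,\Lao}_{4,l}(0)=\delta_{l,0}\,\frac g{4!}\ ,\qquad
\cL^{0,\Lao}_{2,l}(0)=0\ ,\qquad \pa_{p^2}\cL^{0,\Lao}_{2,l}(0)=0\ .
\label{ren}
\end{equation}
For fixed $n,l,\La,p$ the limit $\Lao\to\infty$ of $\cL_{2n,l}^{\La,\Lao}(p)$
exists [KKS], [M\"u]. It therefore suffices to prove upper bounds for finite
$\Lao$. Since $\cL_{2n,l}$ is proportional to $g^{l+n-1}$, we put $\hbar=1$
and regard $\cL_{2n}=\sum_l\cL_{2n,l}$ as a formal series in $g$.

Keep the bare action fixed, and let $C$ be any rotation invariant Schwartz
function. We denote by $\Ga_{2n}$ the sum of the amputated one-particle
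irreducible graphs with lines $C$, normalized by $\Ga_4=g+O(g^2)$. The free
inverse propagator is not included in $\Ga_2$. These functions are smooth and
$O(4)$-invariant, hence even in $p$. For $C=0$ they are the kernels of the
bare action.

We need two standard identities between sums of graphs [We], [Mo], [M\"u].
First, for $C=C^{\La,\Lao}$ we have $2\cL_2=\Ga_2/(1+C\Ga_2)$ and, if $n\ge2$,
\begin{equation}
(2n)!\ \cL_{2n}(p)=\prod_{i=1}^{2n}\frac1{1+C\Ga_2(p_i)}\
\sum_T\ \prod_{\rm vertices}\Ga_{d}\prod_{\rm internal\ lines}
\frac{-C}{1+C\Ga_2}\ .
\label{tree}
\end{equation}
The sum is over trees with $2n$ labelled legs whose vertices have even degrees
$d\ge4$. So (\ref{ren}) says that $\Ga_4(0)=g$, $\Ga_2(0)=0$ and
$\pa^2\Ga_2(0)=0$ for $C=C^{0,\Lao}$. Secondly, if $C=C_\mu$ depends on a
scale $\mu$ and the dot stands for $\mu\pa_\mu$, we have the flow equation (FE)
\begin{equation}
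\dot\Ga_{2n}(p)=\frac12\sum_{r\ge1}(-1)^{r-1}\!\!\sum_{(I_1,\ldots,I_r)}
\int_q\dot C_\mu(q)\prod_{i=1}^r\Ga_{|I_i|+2}(q_{i-1},p_{I_i},-q_i)
\prod_{i=1}^{r-1}C_\mu(q_i)\ .
\label{fe}
\end{equation}
Here $(I_1,\ldots,I_r)$ runs through the ordered partitions of
$\{1,\ldots,2n\}$ into possibly empty sets of even size, $q_0=q$, and
$q_i=q_{i-1}+\sum_{k\in I_i}p_k$. At a given loop order the r.h.s. involves
only lower loop orders.

We write $\log_+y=\log\max(1,y)$ and
\[
|p|=\max_i|p_i|\ ,\qquad \|p\|=\max_I\Bigl|\sum_{i\in I}p_i\Bigr|\ ,\qquad
\br q=\max\Bigl(1,\frac{|q|}{2\mu}\Bigr)\ .
\]
A function of one momentum $q$ is viewed as a function of $(q,-q)$. Momentum
derivatives are measured by
\begin{equation}
|f|_\mu(p)=\sup_{\|v\|\le1}\ \sum_{k=0}^4\frac{(\delta\mu)^k}{k!}\
|\pa_v^kf(p)|\ ,
\label{jet}
\end{equation}
where $\pa_v$ is the derivative in a direction $v$ with $\sum v_i=0$, and
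$\delta>0$ is fixed in Lemma 1. This seminorm is submultiplicative and
increases with $\mu$. By polarization it also controls mixed derivatives.
On formal series it acts coefficientwise. Finally $X\preceq Y$ means that each
coefficient of the series $X$ is at most the corresponding one of $Y$, and
$[u^n]X$ is the coefficient of $u^n$ in $X$.

\section{Auxiliary bounds}

Fix $\beta>b/2$ and $B$ with $b<B<2\beta$. Put $\theta=B/\beta<2$, and take
$0<\ve\le1/10$ so small that
\begin{equation}
\rho:=\frac{6a}{B(1-\ve\theta)}<1\ ,\qquad\mbox{where}\quad
a:=\frac{1+6\ve}{32\pi^2}\ .
\label{rho}
\end{equation}
The letter $K$ denotes constants which may change from line to line. Until the
end of the proof of the Proposition they depend only on $\beta,B,\ve$.

\medskip\noindent
{\it Lemma 1}: There are $\delta>0$ and $M_1\ge3$, depending only on $\ve$,
with the following property. For $\La\le\Lao<\infty$ there are two families of
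propagators $C_\mu$, continuous and piecewise smooth in $\mu$. The first is
defined for $\mu\ge m/4$ and starts from $C^{0,\Lao}$. The second is defined
for $\mu\ge\ka/4$ and starts from $C^{\La,\Lao}$. They coincide for
$\mu\ge\mu_1:=M_1\ka$, vanish for large $\mu$, and satisfy
\begin{equation}
|C_\mu|_\mu(q)\le\frac1{\mu^2\br q^2}\ ,\qquad
\int_q|\dot C_\mu(q)|\ e^{2\br q-2}\le2a\,\mu^2\ .
\label{cut}
\end{equation}
{\it Proof}: Let $\sigma$ be smooth and concave, with $\sigma(y)=y$ for
$y\le1-\ve$ and $\sigma(y)=1$ for $y\ge1+\ve$. Put $\bar\mu=(1+\ve)\mu$,
$\mu_0=M_1(\Lao+m)$, $\tau(y)=\min(1,\log_+y)$ and
\[
T^{\La'}_\mu=\bar\mu^{-2}\,\sigma(\bar\mu^2C^{\La',\Lao})\ .
\]
The first family is $(1-\tau(\mu/\mu_0))\,T_\mu^0$. For $\mu\le\mu_1$ the
second is $T^0_\mu+\tau(\mu_1/\mu)(T_\mu^\La-T_\mu^0)$. The initial values are
as stated because $C^{\La',\Lao}\le4/(\La'+m)^2$.

We have $\dot T=-2\bar\mu^{-2}(\sigma(y)-y\sigma'(y))$ at
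$y=\bar\mu^2C^{\La',\Lao}\le\bar\mu^2/q^2$. The bracket lies in $[0,1]$. It
vanishes outside the ball $q^2\le\bar\mu^2/(1-\ve)$, on which $\br q=1$. So
$\dot T$ contributes to the integral in (\ref{cut}) at most
\[
\frac{2}{\bar\mu^2}\ \frac{\bar\mu^4}{32\pi^2(1-\ve)^2}\ \le\
\frac{(1+5\ve)\,\mu^2}{16\pi^2}\ .
\]
As $\sigma$ is 1-Lipschitz, the terms with $\dot\tau$ are bounded by
$q^{-2}e^{-q^2/\La'^2}$ with $\La'=\La$ or $\Lao$, and they occur only for
$\mu\ge M_1\La'/e$. They contribute at most an absolute constant times
$\mu^2/M_1^2$. The second bound follows for large $M_1$.

Next, $0\le C_\mu\le\min(\bar\mu^{-2},q^{-2})\le
(1+\ve)^{-2}\mu^{-2}\br q^{-2}$. The first bound thus holds for small $\delta$
if $|\pa^kT|\le K\mu^{-2-k}\br q^{-2}$ for $1\le k\le4$. From (\ref{cov}) we get
\[
|\pa^kC^{\La',\Lao}|\le K\,(q^2+m^2+\La'^2)^{-1-k/2}\ .
\]
By the chain rule it is enough that $q^2+m^2+\La'^2\ge\mu^2/K$ wherever
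$T_\mu^{\La'}$ is used and $C^{\La',\Lao}\le2\mu^{-2}$. For $T^\La_\mu$ this
follows from $\mu\le\mu_1$. For $T^0_\mu$ it follows from $\mu\le e\mu_0$ if
$q^2+m^2\ge\Lao^2$, and otherwise from $C^{0,\Lao}\ge e^{-1}/(q^2+m^2)$. \qed

The majorants will be series in two variables $u,h$. They depend on a large
parameter $\nu\ge11$. We write $o(1)$ for a quantity that tends to $0$ as
$\nu\to\infty$ with all other parameters fixed, uniformly in the indices
$j\ge0$ and $l\ge1$. Put
\[
f_l=\frac{\beta^l\ \nu(\nu+1)\cdots(\nu+l-1)}{\sqrt\nu\ l^2}\ ,\qquad
\om_{j,l}=\binom{3l+j-2}{j}\ ,
\]
\[
F(h)=\sum_{l\ge1}f_l\,h^l\ ,\qquad
\Om_j(h)=\sum_{l\ge1}\om_{j,l}\,f_l\,h^l\ ,\qquad \xi(h)=\frac1{1-6Bh}\ .
\]
With $x=1/(1-u)$ we have $\om_{j,l}=[u^j]\,x^{3l-1}$, so that
\begin{equation}
\sum_j\Om_j(h)\,u^j=x^{-1}F(hx^3)\ .
\label{gen}
\end{equation}
Note that $\Om_0=F$ and $\om_{1,l}=3l-1$. We define the operator $D_j$ by
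$D_jh^l=(j+l)h^{l+1}$, that is, $h^2\pa_h(h^jX)=h^jD_jX$.

\medskip\noindent
{\it Lemma 2}:\\
a) We have $1=o(1)f_1$, $\ f_l=o(1)f_{l+1}$ and $(l+2)f_l\le f_{l+1}/\beta$.\\
b) We have $F\,\Om_j\preceq o(1)\,\Om_j$ and $\xi-1\preceq o(1)F$.\\
c) If $d>\theta$, then $(d-BD_j)^{-1}\Om_j\preceq\Om_j/(d-\theta)$.

\smallskip\noindent
{\it Proof}: a) follows from $f_1=\beta\sqrt\nu$ and
$f_{l+1}/f_l=\beta(\nu+l)\,l^2/(l+1)^2$.\\
b) For $l=l_1+l_2$ we have
$f_{l_1}f_{l_2}\le\nu^{-1/2}(1/l_1+1/l_2)^2f_l$. Hence
$F^2\preceq7\nu^{-1/2}F$, and the first claim follows since $\om_{j,l}$
increases with $l$. The second follows from a).\\
c) We have $\om_{j,l+1}/\om_{j,l}\ge(1+\frac j{3l+1})^3\ge\frac{j+l}{l+2}$.
With a) this gives $D_j\Om_j\preceq\Om_j/\beta$. Now sum the geometric series.
\qed

Let $k'$ and $k_0,k_1,\ldots$ be positive numbers with $k_j=1$ for $j\ge J$,
where $J\ge2$. They will be chosen before $\nu$. We define
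\begin{equation}
V_j=k_j\,\Om_j+\delta_{j,1}\,(1+k'F)\ ,\qquad V=\sum_{j\ge0}V_j\,u^j\ ,
\label{V}
\end{equation}
\begin{equation}
R_j=a\,(j+1)(2j+1)\ (1-\ve BD_j)^{-1}
\Bigl(h\ [u^{j+1}]\frac1{1-\xi V}\Bigr)\ .
\label{R}
\end{equation}
The series $V_j$ will majorize $\Ga_{2j+2}$, and $R_j$ will majorize
$\dot\Ga_{2j+2}$. We denote their coefficients of $h^l$ by $V_{j,l}$ and
$R_{j,l}$.

\medskip\noindent
{\it Lemma 3}:\\
a) For all $j\ge0$ we have
$R_j\preceq(2j+1)\,(\rho\,k_{j+1}+o(1))\,\Om_j$.\\
b) We have $R_{1,1}=6a$ and, for large $\nu$ and all $l\ge1$,
\[
R_{1,l+1}\le2B\rho\,V_{1,l}+K\bigl((k_2+1)\,l^2+k_0\bigr)f_l\ .
\]
{\it Proof}: Put $y=hx^3$ and $\bar k=k'+\max k_j$. By (\ref{gen}) we have
$x(V-u)\preceq\bar kF(y)$. Since $xh^l\preceq y^l$ for $l\ge1$, Lemma 2b) gives
$x(\xi-1)V\preceq o(1)F(y)$. Expanding the geometric series and using
$F^2\preceq o(1)F$, we find
\begin{equation}
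\frac1{1-\xi V}=\frac{x}{1-x(\xi V-u)}\ \preceq\
x+x^2(V-u)+o(1)\,xF(y)\ .
\label{lin}
\end{equation}
a) We apply $h\,(j+1)[u^{j+1}]=h\,[u^j]\pa_u$ to the three terms. The first
gives $\om_{j,1}h\preceq o(1)\Om_j$. For the others we use the identity
\begin{equation}
(j+1)\sum_{i=0}^{j+1}(j+2-i)\,\om_{i,l}=[u^j]\,\pa_ux^{3l+1}
=(3l+1)\,\om_{j,l+1}
\label{key}
\end{equation}
together with $(3l+1)f_l\le3f_{l+1}/\beta$. The third term thus gives
$o(1)\Om_j$. In the second, the coefficient of $h^{l+1}$ is
\[
(j+1)\sum_{i=0}^{j+1}(j+2-i)\,k_i\,\om_{i,l}\,f_l\ +\ (j+1)^2k'f_l\ .
\]
If $i=j+1$ or $i\ge J$, then $k_i=k_{j+1}$. By (\ref{key}) these $i$ contribute
at most $(3k_{j+1}/\beta)\,\om_{j,l+1}f_{l+1}$. For the remaining $i$, of which
there are at most $J$, observe that
$\om_{j,l+1}/\binom{j+2}2=\prod_{s=1}^j\frac{3l+1+s}{2+s}$ increases with $j$.
Hence
\[
\binom{j+2}2\,\om_{i,l}\le\binom{J+2}2\,\om_{j,l+1}\qquad
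\mbox{for }\ i\le\min(j,J)\ .
\]
As $f_l=o(1)f_{l+1}$, these $i$ and the term with $k'$ contribute
$o(1)\,\om_{j,l+1}f_{l+1}$. By Lemma 2c) the operator $(1-\ve BD_j)^{-1}$ costs
a factor $(1-\ve\theta)^{-1}$. Since $3a/\beta\le6a/B$, this proves a).\\
b) The value of $R_{1,1}$ is read off from (\ref{R}). By (\ref{R}) and
(\ref{lin}),
\[
R_{1,l+1}\le\ve B(l+1)R_{1,l}
+6a\,\bigl(V_{2,l}+2V_{1,l}+3V_{0,l}+o(1)\,l^2f_l\bigr)\ .
\]
For large $\nu$ the second term is at most
$X_l:=12aV_{1,l}+K((k_2+1)l^2+k_0)f_l$. For $l=1$ this also covers the first
term, which is $o(1)f_1$. Since $X_l/f_l$ increases, Lemma 2a) gives
$(l+1)X_{l-1}\le X_l/\beta$. By induction $R_{1,l+1}\le X_l/(1-\ve\theta)$.
\qed

For $h$ we will substitute the running coupling
\[
h_z=\frac{g}{1-Bzg}\ ,\qquad z\ge0\ ,\qquad \pa_zh_z=B\,h_z^2\ .
\]
Its coefficients in $g$ are nonnegative and increase with $z$, so the
substitution preserves $\preceq$.

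To define $z$, we join each point $\mu$ of the two families to the
renormalization point by a {\it route}. In general the route follows the first
family from $m/4$ up to $\mu$. For a point $\mu<\mu_1$ of the second family, it
follows the first family up to $\mu_1$ and then the second down to $\mu$. Let
$z_0(\mu)$ be the length of the route in the variable $\log\mu$. With $M=4/\ve$
we set, for either family,
\[
z(\mu,P)=z_0(\mu)+(1+\ve)\log_+\frac{P}{M\mu}\ .
\]
Legs of large momentum receive the additional weight
\[
w_\mu(q)=\exp\Bigl(2B\int_\mu^{\max(\mu,\,2|q|/M)}
h_{z(\mu',2|q|)}\ \frac{d\mu'}{\mu'}\Bigr)\ ,\qquad
W=\prod_iw_\mu(p_i)\ .
\]
The coefficients of $w_\mu(q)$ decrease with $\mu$ and increase with $|q|$, and
$w_\mu(0)=1$.

\medskip\noindent
{\it Lemma 4}:\\
a) We have $\dot z\le1$, and $\dot z\le-\ve$ if $P>M\mu$. Moreover
$z(\mu,P+|q|)\le z(\mu,P)+\ve\br q$.\\
b) With $z=z(\mu,|q|)$ and $s=\log_+(2|q|/M\mu)$ we have
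\[
w_\mu(q)\preceq\exp(2Bs\,h_{z+2})\ ,\qquad
w_\mu(q)^2\preceq\br q\ \xi(h_z)\ .
\]
c) For four momenta with $\|p\|>M\mu$ we have
$-\dot W\succeq2B\,h_{z(\mu,\|p\|)}\,W$.

\smallskip\noindent
{\it Proof}: a) Use $\dot z_0=\pm1$ and
$(1+\ve)\log(1+|q|/M\mu)\le4\br q/M$.\\
b) On the range of integration $z(\mu',2|q|)\le z(\mu,2|q|)\le z+2$. This is
the first bound. For the second use $s^i/i!\le e^s\le\br q$ and
$(1-4Bh_{z+2})^{-1}=(1-2Bh_z)\,\xi(h_z)$.\\
c) Among four momenta of sum zero, one satisfies $2|p_i|\ge\|p\|$.
Differentiate its weight. \qed

\section{Upper bounds on Schwinger functions}

{\bf Theorem 1}: For every $\beta>b/2=3/(32\pi^2)$ there is a constant $K$,
depending only on $\beta$, such that for all $0\le\La\le\Lao\le\infty$ with
$\La$ finite, all $l$ and all momenta,
\begin{equation}
|\cL^{\La,\Lao}_{2n,l}(p)|\le K^n\,\ka^{4-2n}\,|g|^{l+n-1}\,\beta^l\,l!\,
\sum_{\la=0}^{l}\frac1{\la!}
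\Bigl(2\log\frac{\max(|p|,\ka)}m\Bigr)^{\la}\quad\mbox{for }n\ge2\,,
\label{thm1}
\end{equation}
\begin{equation}
|\cL^{\La,\Lao}_{2,l}(p)|\le K\,\max(|p|,\ka)^2\,|g|^{l}\,\beta^l\,l!\,
\sum_{\la=0}^{l-1}\frac1{\la!}
\Bigl(2\log\frac{\max(|p|,\ka)}m\Bigr)^{\la}\ .
\label{thm2}
\end{equation}

\noindent
{\it Remarks}:\\
1) The logarithm is at most twice the logarithm $\log\max(|p|/\ka,\ka/m)$ used
in [Ko]. So Theorem 1 contains the Theorem of [Ko]. Unlike [Ko], we make no
attempt at a numerical value for the prefactor $K$.\\
2) For $n\ge2$, $g=1$ and $|t|<1/\beta$ the Borel transform satisfies
\[
\sum_l|\cL_{2n,l}^{\La,\Lao}(p)|\,\frac{|t|^l}{l!}\ \le\
\frac{K^n\,\ka^{4-2n}}{1-\beta|t|}\
\Bigl(\frac{\max(|p|,\ka)}{m}\Bigr)^{2\beta|t|}\ .
\]
3) The bound (\ref{thm1}) is false for every $\beta<b/2$. Indeed it is a
classical consequence of the Callan--Symanzik equation [Sy] that, for fixed $l$
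and nonexceptional $p$,
\[
\cL_{4,l}^{0,\infty}(sp)\sim\frac g{4!}\,(b\,g\log s)^l\qquad
\mbox{as }s\to\infty\ .
\]
So (\ref{thm1}) forces $b^l\le4!\,K^2(2\beta)^l$ for all $l$. This argument
concerns large momenta and says nothing about a singularity at $t=2/b$.

\medskip
We deduce the Theorem from the following bounds, which are the induction
hypothesis.

\medskip\noindent
{\bf Proposition}: The parameters $J,k_j,k',\nu$ can be chosen, depending only
on $\beta,B,\ve$, such that the following holds along both families of Lemma 1,
for all $\mu$ and $p$. With $h=h_{z(\mu,\|p\|)}$,
\begin{equation}
|\Ga_{2j+2}|_\mu(p)\preceq\frac{(2j)!}{2^j}\ \mu^{2-2j}\,h^j\,V_j(h)\,W
\qquad\mbox{for }j\ge1\ ,
\label{p1}
\end{equation}
\begin{equation}
|\Ga_2|_\mu(p)\preceq\mu^2\br p^2\,V_0(h)\ .
\label{p2}
\end{equation}
{\it Proof}: We use induction on the loop order. At order $0$ the only nonzero
function is $\Ga_4=g$, and the bounds hold. Assume them for loop orders $<l_0$.
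Below, bounds on $\Ga_{2j+2}$ and $\dot\Ga_{2j+2}$ are meant for loop orders
$\le l_0$, that is, up to the power $g^{j+l_0}$. We will collect three conditions
on the parameters, none of which involves $l_0$, and satisfy them at the end.
We write $P=\|p\|$ and $z=z(\mu,P)$, and we take $\nu$ large.

\medskip\noindent
A) {\bf The r.h.s. of the FE}\\[.1cm]
Consider a term of (\ref{fe}) with $n=j+1\ge1$. The momenta at each vertex have
norm $\|\cdot\|$ at most $P+|q|$. A direction with $\|v\|\le1$ induces
directions of norm at most 1 on all vertices and lines, and $\dot C_\mu(q)$ is
not differentiated. The weights of the external legs multiply to $W$. By Lemma
4a), all other factors may be bounded with $h=h_{z+\ve\br q}$.

The vertices with $I_i\ne\emptyset$ cut the loop into arcs. An arc carries a
single momentum $q'$, and it has one more line than it has insertions of
$\Ga_2$. Each insertion together with one undotted line is bounded by $V_0$,
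by (\ref{cut}) and (\ref{p2}). The remaining line, together with the two
weights $w_\mu(q')$ at the ends of the arc, is bounded by $\mu^{-2}\xi$ by
Lemma 4b). If it is the dotted line, the bound is $|\dot C_\mu(q)|\br q\,\xi$.
There are $(2n)!/\prod|I_i|!$ partitions with given sizes. Therefore
\[
|\dot\Ga_{2n}|_\mu\preceq\frac12\,\frac{(2n)!}{2^n}\,\mu^{2-2n}\,W
\int_q|\dot C_\mu(q)|\,\br q\,
\Bigl(h^n\,[u^n]\frac1{1-\xi V}\Bigr)_{h=h_{z+\ve\br q}}\ .
\]
The shift of $z$ is effected by the operator $\exp(\ve\br qB\,h^2\pa_h)$. We
expand it and use $\br q^{i+1}/i!\le e^{2\br q-2}$ and (\ref{cut}). In view of
(\ref{R}) the result is
\begin{equation}
|\dot\Ga_{2j+2}|_\mu\preceq\frac{(2j)!}{2^j}\ \mu^{2-2j}\,h^jR_j(h)\,W\ ,
\qquad h=h_z\ ,\quad j\ge0\ .
\label{rhs}
\end{equation}

\noindent
B) {\bf Irrelevant terms}\\[.1cm]
Let $k\le4$ and $d=2j-2+k\ge2$. Then $\pa_v^k\Ga_{2j+2}$ vanishes for large
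$\mu$, and we integrate (\ref{rhs}) over $\mu'=\mu e^s$, $s\ge0$. The weight $W$
decreases with $s$, and $z(\mu',P)\le z+s$. So $R_j$ is replaced by
\begin{equation}
\int_0^\infty ds\ e^{-sd}\,e^{sBD_j}R_j=(d-BD_j)^{-1}R_j\ .
\label{mem}
\end{equation}
For $j\ge2$ we apply this to the whole seminorm with $d=2j-2$, since
$|\cdot|_\mu\le|\cdot|_{\mu'}$. By Lemmas 2c) and 3a) we obtain (\ref{p1}),
provided that
\begin{equation}
\frac{2j+1}{2j-2-\theta}\ \bigl(\rho\,k_{j+1}+o(1)\bigr)\le k_j\qquad
\mbox{for }j\ge2\ .
\label{c1}
\end{equation}
For $j=1$ and $j=0$ the same argument gives, for all $p$ and $\|v\|\le1$,
\begin{equation}
\mu^k\,|\pa_v^k\Ga_4|\preceq K(k_2+1)\,h\,\Om_1\,W\qquad\mbox{for }k=2,3,4\ ,
\label{d4}
\end{equation}
\begin{equation}
\mu^2\,|\pa_v^4\Ga_2|\preceq K(k_1+1)\,F\,W\ .
\label{d2}
\end{equation}

\noindent
C) {\bf Relevant terms}\\[.1cm]
a) {\it The four-point function.} Put
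\[
d_l=\min\bigl(B(l+1),\ 2B+\ve B(l+1)\bigr)\ \ge\
\max\bigl(2B,\ \ve B(l+1)\bigr)\ ,\qquad l\ge1\ .
\]
By Lemma 3b),
\begin{equation}
R_{1,l+1}/d_l\le\rho\,V_{1,l}+K\bigl((k_2+1)\,l+k_0\bigr)f_l\ .
\label{Rd}
\end{equation}
At $p=0$ we integrate (\ref{rhs}) along the route, starting from
$\Ga_4(0)=g$. We have
\begin{equation}
\int_0^zdz'\ h_{z'}^{\,l+1}=\frac{h_z^l-g^l}{Bl}\qquad\mbox{for }l\ge1\ .
\label{int}
\end{equation}
Since $R_{1,1}=6a\le B$, it follows that
\[
|\Ga_4(0)|\preceq h\,\Bigl(1+\sum_{l\ge1}\frac{R_{1,l+1}}{B(l+1)}\,h^l\Bigr)\ .
\]
Let $P\le M\mu$. On the segment from $0$ to $p$ we have $z=z_0(\mu)$, and the
weights are at most those at $p$. The gradient of $\Ga_4$ vanishes at $0$.
Taylor's formula and (\ref{d4}) thus give
\[
|\Ga_4|_\mu(p)\preceq|\Ga_4(0)|+K(k_2+1)\,h\,\Om_1W\ .
\]
Recall that $V_{1,l}=((3l-1)k_1+k')f_l$. By (\ref{Rd}) we obtain (\ref{p1}) for
$P\le M\mu$, and also $R_{1,l+1}\le d_lV_{1,l}$, provided that
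\begin{equation}
(1-\rho)\,k_1\ge K(k_2+1)\ ,\qquad(1-\rho)\,k'\ge K\,k_0\ .
\label{c2}
\end{equation}

Let $P>M\mu$. We integrate down from the scale $P/M$, where (\ref{p1}) has just
been shown. By (\ref{rhs}) it suffices that
$-\mu\pa_\mu(hV_1W)\succeq hR_1W$ below that scale. Lemma 4a), c) gives
\[
-\mu\pa_\mu(hV_1W)\succeq
\bigl(\ve B\,h^2\pa_h+2Bh\bigr)(hV_1)\cdot W\ .
\]
The coefficient of $h^{l+2}W$ on the right is $(2B+\ve B(l+1))V_{1,l}$. For
$l=0$ it exceeds $6a=R_{1,1}$, and for $l\ge1$ it is at least
$d_lV_{1,l}\ge R_{1,l+1}$. This proves (\ref{p1}) for $j=1$.

\smallskip\noindent
b) {\it The two-point function.} Along the route we have
$\int\mu'^2dz'\le K\mu^2$, because $\mu_1\le4M_1\mu$ on the second family. So
(\ref{ren}), (\ref{rhs}) and Lemma 3a) give
\[
|\Ga_2(0)|\preceq K(k_1+1)\,\mu^2F\ .
\]
For the second derivative we write (\ref{fe}) as
\[
\dot\Ga_2(p)=\frac12\int_q\frac{\dot C_\mu(q)}{(1+C_\mu\Ga_2(q))^2}\
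\Ga_4(q,p,-p,-q)\ .
\]
We insert (\ref{d4}) and bound the integral as in A). With $D_0h=hD_1$ and
Lemma 2b), c) we find
\[
|\pa_v^2\dot\Ga_2(0)|\preceq K(k_2+1)\,(1-\ve BD_0)^{-1}
\Bigl(\frac{\xi\,h\,\Om_1}{(1-V_0)^2}\Bigr)\preceq K(k_2+1)\,h\,\Om_1\ .
\]
Integration along the route with (\ref{int}) cancels the factor
$\om_{1,l}=3l-1$. Hence $|\pa_v^2\Ga_2(0)|\preceq K(k_2+1)F$. The odd
derivatives vanish at $0$. By Lemmas 4b) and 2b) we have
$FW\preceq2\br pF$. Taylor's formula and (\ref{d2}) now give
\begin{equation}
|\Ga_2|_\mu(p)\preceq K(k_1+k_2+1)\ \mu^2\br p^2\,F
\label{two}
\end{equation}
for $|p|\le M\mu$. For $|p|>M\mu$ we integrate (\ref{rhs}) down from $|p|/M$.
On that range $z(\mu',|p|)\le z$ and $\mu'\br p=|p|/2$. The initial value is
bounded by (\ref{two}), and the integrand by $K(k_1+1)\,\mu'|p|\,F$. So
(\ref{two}) holds for all $p$. It implies (\ref{p2}) if
\begin{equation}
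k_0\ge K(k_1+k_2+1)\ .
\label{c3}
\end{equation}

\noindent
D) {\bf Choice of the parameters}\\[.1cm]
Take $J$ such that $\rho\,(2J+1)/(2J-2-\theta)<1$. Then choose
$k_{J-1},\ldots,k_2$ in this order so that (\ref{c1}) without the $o(1)$ holds
strictly. This is possible since $\theta<2$. Next choose $k_1$ from (\ref{c2}),
$k_0$ from (\ref{c3}), and $k'$ from (\ref{c2}). Finally take $\nu$ large.
\qed

\noindent
{\it Proof of Theorem 1}: From now on $K$ may depend on all the parameters just
fixed. We use the second family at $\mu=\ka/4$, where $C_\mu=C^{\La,\Lao}$.

Put $F_1(h)=F(h/(1-\ve)^3)$. Evaluating $x^{3l-1}$ at $u=\ve$ shows that
$\om_{j,l}\le\ve^{-j}(1-\ve)^{-3l}$. So $V_j\preceq K^j(1+F_1)$ for $j\ge1$.
The series $\xi$, $(1-V_0)^{-1}$ and $(1+F_1)^2$ are all majorized by
$K(1+F_1)$.

We insert the Proposition into (\ref{tree}). The momenta at each vertex have
norm at most $\|p\|$, and the internal lines absorb the weights at their ends
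as in A). A tree has fewer than $n$ vertices. The sum $\sum_T\prod(d-1)!$
counts plane trees with $2n$ labelled legs and is at most $(2n)!\,K^n$. Thus,
with $Z=z(\mu,\|p\|)+2$,
\[
|\cL_{2n}(p)|\preceq K^n\,\ka^{4-2n}\ h_Z^{n-1}\,W\ \bigl(1+F_1(h_Z)\bigr)\ .
\]
It remains to expand in $g$. Let $\beta_1=\beta/(1-\ve)^4$ and
$E_l(s)=\sum_{\la\le l}s^\la/\la!$. We have $[h^k]F_1\le K\beta_1^kk!$ and
$[g^l]h_Z^k\le\binom lk(BZ)^{l-k}$. Since $B\le2\beta_1$,
\begin{equation}
[g^l]\,F_1(h_Z)\le K\,\beta_1^l\,l!\ E_{l-1}(2Z)\ .
\label{coef}
\end{equation}
By Lemma 4b), $W\preceq\exp(4nBZh_Z)$. With $s=BZg$, Cauchy's estimate on
$|s|=1-\ve$ gives
\[
h_Z^{n-1}W\preceq g^{n-1}\Bigl(\frac{e^{4s/(1-s)}}{1-s}\Bigr)^n\preceq
g^{n-1}K^n\sum_{i\ge0}(2\beta_1Zg)^i\ .
\]
For $i+\la\le l$ we have $(l-i)!/\la!\le l!/(\la+i)!$. Multiplying the two
series we therefore obtain
\[
|\cL_{2n,l}(p)|\le K^n\,\ka^{4-2n}\,|g|^{l+n-1}\,(l+1)\,\beta_1^l\,l!\
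E_l(2Z)\ .
\]
Finally $\|p\|\le2n|p|$ implies
\[
Z\le(1+\ve)\log\frac{\max(|p|,\ka)}m+2\log(2n)+K\ ,
\]
and $E_l((1+\ve)s+s')\le(1+\ve)^le^{s'}E_l(s)$ for $s,s'\ge0$. This proves
(\ref{thm1}) with $\beta/(1-\ve)^6$ in place of $\beta$. That suffices, since
$\beta>b/2$ was arbitrary and $\ve$ can be taken arbitrarily small. The bound
(\ref{thm2}) follows in the same way from (\ref{coef}) and
$|\cL_2|\preceq\mu^2\br p^2V_0/(1-V_0)\preceq K\max(|p|,\ka)^2F_1(h_Z)$. \qed

\section{Lower bounds and divergence}

In this section $L$, $\cL_{2n,l}$ and $C$ without superscripts refer to
$\La=0$, $\Lao=\infty$. The generating functional of the connected Schwinger
functions with source $j$ is $\frac12\langle j,Cj\rangle-L(Cj)$, where
$\langle\ ,\,\rangle$ is the $L^2$ pairing. We write
\[
L(\vp)=\sum_{k\ge1}g^kP_k(\vp)\ .
\]
The polynomial $P_k$ collects the terms with $l+n-1=k$ and has degree at most
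$2k+2$. Let ${\cal S}_r$ be the Fr\'echet space of real Schwartz functions
whose Fourier transform is supported in $|q|\le r$. The operator $C$ is an
automorphism of ${\cal S}_r$. By working in ${\cal S}_r$ we exclude any
divergence caused merely by logarithms of large external momenta.

\medskip\noindent
{\bf Theorem 2}: For every $r>0$ there are positive constants $c,N,\alpha$,
depending only on $r/m$, such that the following holds.\\
a) For every $l\ge1$ there are $n\le Nl$ and momenta with $|p|\le r$ for which
\[
|\cL_{2n,l}(p)|\ \ge\ m^{4-2n}\,|g|^{l+n-1}\,c^l\ l!\ .
\]
b) For all $\vp$ in a dense $G_\delta$ subset of ${\cal S}_r$ we have
$\sup_k|P_k(\vp)|/(k!)^\alpha=\infty$. For these $\vp$ the perturbation series
of $L(\vp)$ diverges for every $g\ne0$.

\medskip\noindent
{\it Proof}: By homogeneity we may take $m=1$ and $g=-1$. The positive
constants $K,c$ below depend only on $r$.

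\medskip\noindent
A) {\bf The source}\\[.1cm]
Let $\eta\in{\cal S}_{r/3}$ be the square of a nonzero element of
${\cal S}_{r/6}$. It is real analytic, hence positive almost everywhere.
Regarding $\eta$ as a multiplication operator, consider $\eta C\eta$ on
$L^2(\mathbb R^4)$. It is compact and positive, and its kernel is positive
almost everywhere. By the Perron--Frobenius theorem [RS, Theorem XIII.43] its
largest eigenvalue is simple, with a normalized eigenfunction $e_0>0$. We
rescale $\eta$ so that this eigenvalue is 2, and put
\[
S(\zeta)=\frac{\zeta^2}2\,\Bigl(1-\frac{\zeta^2}2\,\eta C\eta\Bigr)^{-1}\ .
\]
For some $\zeta_1>1$, the function $(1-\zeta^2)S(\zeta)$ is holomorphic near
the disc $|\zeta|\le\zeta_1$. Its value at $\zeta=1$ is $\frac12\,e_0\otimes e_0$.

We split $C=C_<+C_>$, with $C_<=C^{0,\La}$ and $C_>=C^{\La,\infty}$. Both have
positive kernels in position space, and that of $C_>$ has integral at most
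$\La^{-2}$. We write $L^>=L^{\La,\infty}$ and define
\[
\vp_\zeta=\zeta\eta-\frac{\zeta^3}6\,C(\eta^3)\ ,\qquad
\psi_\zeta=\zeta\eta-\frac{\zeta^3}6\,C_>(\eta^3)\ .
\]
For $|\zeta|\le\zeta_1$ we have $\int_q(1+|q|)^4|\hat\psi_\zeta(q)|\le A$, with
$A\ge1$ independent of $\La$. Theorem 1 with $\beta=1$ gives an absolute
constant $K_0$ such that
\[
|\cL^{\La,\infty}_{2n,l}(p)|\le K_0^n\,\ka^{6-2n}\,l!\,\prod_i(1+|p_i|)^4\ .
\]
We fix $\La$ with $\La^2\ge8K_0A^2$ and $\La^2\ge\zeta_1^2\|\eta\|_\infty^2$.

The $k$-th derivative of $L_l^>$ at $\psi_\zeta$ is the sum over $n$ of these
kernels, with $2n-k$ legs integrated against $\psi_\zeta$ and with a factor
$(2n)!/(2n-k)!\le4^nk!$. Apart from the factors $(1+|p_i|)^4$ on the $k$ free
legs, the sum is bounded by
\begin{equation}
k!\ l!\ \ka^6\sum_{n\ge1}(4K_0A^2/\ka^2)^n\ \le\ \ka^6\ k!\ l!\ .
\label{vert}
\end{equation}
In particular these derivatives are holomorphic in $|\zeta|<\zeta_1$.

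\medskip\noindent
B) {\bf Expansion around the stationary point}\\[.1cm]
At tree level $L_0^{>\prime}(\psi)=-\phi^3/6$, where
$\phi=\psi+C_>(\phi^3)/6$. For $\psi=\psi_\zeta$ the solution is
$\phi=\zeta\eta$. With $Q=\zeta^2\eta^2/2$, differentiation gives
\begin{equation}
\begin{split}
L_0^{>\prime\prime}(\psi_\zeta)&=-Q\,(1-C_>Q)^{-1}\ ,\\
L_0^{>\prime\prime\prime}(\psi_\zeta)(\chi,\chi,\chi)&=
-\zeta\int\eta\,\bigl((1-C_>Q)^{-1}\chi\bigr)^3\ .
\end{split}
\label{cl}
\end{equation}
By the choice of $\La$ the Neumann series converges on every $L^p$ for
$|\zeta|\le\zeta_1$. So these formulas extend from small $\zeta$ to the whole
disc.

The functional $-L$ is the sum of the connected graphs with vertices $-L^>$ and
lines $C_<$. For finite $\Lao$ this is the convolution property of Gaussian
measures, and it passes to the limit by Theorem 1 and dominated convergence.
Integration by parts shows that the mean of the field of covariance $C_<$ is
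$-C_<L'(\vp)$. For $l\ge1$ we study its $l$-loop part,
\begin{equation}
G_l(\zeta)=-\langle C_<\eta\,,\,L_l'(\vp_\zeta)\rangle
=\sum_iG_{l,i}\,\zeta^i\ .
\label{G}
\end{equation}
Since $\vp_\zeta=\psi_\zeta+C_<L_0^{>\prime}(\psi_\zeta)$, the stationary point
of the Gaussian integral is $\psi_\zeta$. By (\ref{cl}) the inverse Hessian
there is
\begin{equation}
C_\zeta=\bigl(1+C_<L_0^{>\prime\prime}(\psi_\zeta)\bigr)^{-1}C_<
=C_<+C_<\,\eta\,S(\zeta)\,\eta\,C_<\ .
\label{line}
\end{equation}
We expand around this point, which means summing the tree level subtrees and
the chains of tree level two-leg vertices. At each order in $\zeta$ this
rearranges finitely many terms. It expresses $G_l$ as the sum of the connected
graphs with lines $C_\zeta$ and one external line, which ends in $\eta$. A
vertex $v$ of valence $k_v\ge1$ and loop order $l_v$ carries the $k_v$-th
derivative of $-L^>_{l_v}$ at $\psi_\zeta$, and only vertices with
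$2l_v+k_v\ge3$ occur.

Let such a graph have $s$ vertices and $I$ lines, the external one included.
Then $\sum k_v=2I-1$ and $l=I-s+\sum l_v$. Hence $\sum(2l_v+k_v-2)=2l-1$, and
\begin{equation}
s\le2l-1\ ,\qquad I\le3l-1\ .
\label{count}
\end{equation}
We have $I=3l-1$ exactly when all $k_v=3$ and all $l_v=0$.

\medskip\noindent
C) {\bf The bound on the disc}\\[.1cm]
We claim that $H_l(\zeta)=(1-\zeta^2)^{3l-1}G_l(\zeta)$ extends holomorphically
to $|\zeta|<\zeta_1$, with
\begin{equation}
|H_l(\zeta)|\le K^l\,l!\ .
\label{Hup}
\end{equation}
The second term of (\ref{line}) has a momentum kernel bounded by
$K|1-\zeta^2|^{-1}C_<(q)\,C_<(q')$. Expand each line into its two terms, and
cut the lines of the second kind. Every resulting component is connected by
lines $C_<$. It has at least one loose end, belonging to a cut line or to the
external line, and each loose end carries a factor at most $KC_<(q)$.

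In each component choose a spanning tree and one loose end. Their momenta are
determined by momentum conservation, and we bound their factors by the
supremum. All other momenta, including those of the fields $\psi_\zeta$, are
then integrated freely. The function $(1+|q|)^8C_<(q)$ is bounded and
integrable. So by (\ref{vert}) and (\ref{count}), each amplitude times
$(1-\zeta^2)^{3l-1}$ is holomorphic and bounded by $K^l\prod_vk_v!\,l_v!$.

There are at most $K^l$ choices of $s$ and of the $k_v,l_v$. For each choice,
the symmetry factors of the graphs add up to at most
$(2I-1)!!/(s!\prod k_v!)$. Now (\ref{Hup}) follows from
\[
\frac{(2I-1)!!}{s!}\ \prod_vl_v!\ \le\ 4^I\,(I-s)!\,\prod_vl_v!\ \le\
4^I\,l!\ .
\]

\noindent
D) {\bf The value at the fold}\\[.1cm]
At $\zeta=1$ only the graphs with $I=3l-1$ contribute to $H_l$. Each line is
replaced by $\frac12\chi\otimes\chi$, where $\chi=C_<(\eta e_0)>0$. By
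(\ref{cl}) each vertex then equals
\[
t=\int\eta\,\bigl((1-C_>\eta^2/2)^{-1}\chi\bigr)^3\ ,
\]
which is positive because all terms of the Neumann series are. Thus
\[
H_l(1)=a_l\ 2^{1-3l}\ t^{2l-1}\ \langle\eta,\chi\rangle\ ,
\]
where $a_l$ is the sum of the symmetry factors of the connected cubic graphs
with $l$ loops and one leg.

We have $a_1=1/2$. The two-leg graphs with $l$ loops arise by attaching a
second leg to one of the $3l-1$ lines, so their total weight is $(3l-1)a_l$.
Joining their two legs at a new vertex shows that
$a_{l+1}\ge\frac12(3l-1)\,a_l\ge l\,a_l$. Therefore
\begin{equation}
H_l(1)\ge c^l\,l!\ .
\label{Hlow}
\end{equation}

\noindent
E) {\bf Conclusion}\\[.1cm]
By (\ref{Hup}) the $i$-th Taylor coefficient of $H_l$ at $0$ is bounded by
$K^l\,l!\,\zeta_1^{-i}$. For a large integer $N$ independent of $l$, the terms
with $i>Nl$ therefore contribute at most half of (\ref{Hlow}) at $\zeta=1$. The
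moduli of the coefficients of $(1-\zeta^2)^{3l-1}$ sum to at most $8^l$. With a
smaller $c$ we conclude that
\begin{equation}
\max_{i\le Nl}|G_{l,i}|\ge c^l\,l!\qquad\mbox{for all }l\ge1\ .
\label{Glow}
\end{equation}
By (\ref{G}), $G_{l,i}$ involves only the kernels $\cL_{2n,l}$ with
$2n-1\le i$. They are integrated against the three fixed functions $\eta$,
$C(\eta^3)$ and $C_<\eta$, which lie in ${\cal S}_r$. Hence
\[
|G_{l,i}|\le K^{i}\max_{2n-1\le i}\ \max_{|p|\le r}|\cL_{2n,l}(p)|\ ,
\]
and a) follows from (\ref{Glow}).

For b) take $\alpha<1/(N+1)$. The sets
$\{\vp\in{\cal S}_r:\ |P_k(\vp)|\le A'(k!)^\alpha\mbox{ for all }k\}$, with
$A'\in\mathbb N$, are closed. By Baire's theorem it suffices to show that none
of them has an interior point. Suppose $\vp_0$ is one. Restrict $P_k$ to the
space spanned by $\vp_0$ and the three functions above. It is a polynomial of
degree at most $2k+2$ in at most four variables, bounded by $A'(k!)^\alpha$ on
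a fixed real ball. By interpolation its coefficients are bounded by
$K_1^k(k!)^\alpha$, with $K_1$ independent of $k$.

Up to sign, the part of $P_{l+n-1}$ of degree $2n$ is the form with kernel
$\cL_{2n,l}$. For $i\le Nl$ we thus get
$|G_{l,i}|\le K_2^l\,(((N+1)l)!)^\alpha$, with $K_2$ independent of $l$. For
large $l$ this contradicts (\ref{Glow}). \qed

\section*{References}

\begin{itemize}
\item[{[Bo]}] M. Borinsky, Tropicalized quantum field theory and global
tropical sampling, arXiv:2508.14263.
\item[{[BP]}] P.-H. Balduf and E. Panzer, Renormalized tropical field theory,
arXiv:2512.21091.
\item[{[CFU]}] C. Chester, B. Friedman and F. Ursell, An extension of the method
of steepest descents, Proc. Cambridge Philos. Soc. {\bf 53}, 599-611 (1957).
\item[{[CR1]}] C. de Calan and V. Rivasseau, Local existence of the Borel
transform in Euclidean $\phi_4^4$, Commun. Math. Phys. {\bf 82}, 69-100 (1981).
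\item[{[CR2]}] C. de Calan and V. Rivasseau, The perturbation series for
$\phi_3^4$ field theory is divergent, Commun. Math. Phys. {\bf 83}, 77-82 (1982).
\item[{[DFR]}] F. David, J. Feldman and V. Rivasseau, On the large order
behavior of $\phi_4^4$, Commun. Math. Phys. {\bf 116}, 215-233 (1988).
\item[{[DM]}] G. V. Dunne and M. Meynig, Instantons or renormalons? A comment on
$\phi_4^4$ theory in the MS scheme, arXiv:2111.15554.
\item[{[FMRS]}] J. Feldman, J. Magnen, V. Rivasseau and R. S\'en\'eor, Bounds on
renormalized Feynman graphs, Commun. Math. Phys. {\bf 100}, 23-55 (1985).
\item[{[Ja]}] A. Jaffe, Divergence of perturbation theory for bosons,
Commun. Math. Phys. {\bf 1}, 127-149 (1965).
\item[{[Ke]}] G. Keller, Local Borel summability of Euclidean $\Phi_4^4$: a
simple proof via differential flow equations, Commun. Math. Phys. {\bf 161},
311-323 (1994).
\item[{[KKS]}] G. Keller, Ch. Kopper and M. Salmhofer, Perturbative
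renormalization and effective Lagrangians in $\Phi_4^4$, Helv. Phys. Acta
{\bf 65}, 32-52 (1992).
\item[{[Ko]}] Ch. Kopper, On the local Borel transform of perturbation theory,
arXiv:0902.2483.
\item[{[Li]}] L. N. Lipatov, Divergence of the perturbation theory series and
the quasiclassical theory, Sov. Phys. JETP {\bf 45}, 216-223 (1977).
\item[{[Lit]}] D. F. Litim, Optimized renormalization group flows,
Phys. Rev. D {\bf 64}, 105007 (2001).
\item[{[MNRS]}] J. Magnen, F. Nicol\`o, V. Rivasseau and R. S\'en\'eor, A Lipatov
bound for $\phi_4^4$ Euclidean field theory, Commun. Math. Phys. {\bf 108},
257-289 (1987).
\item[{[Mo]}] T. R. Morris, The exact renormalization group and approximate
solutions, Int. J. Mod. Phys. A {\bf 9}, 2411-2450 (1994).
\item[{[M\"u]}] V. F. M\"uller, Perturbative renormalization by flow equations,
Rev. Math. Phys. {\bf 15}, 491-557 (2003).
\item[{[Po]}] J. Polchinski, Renormalization and effective Lagrangians,
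Nucl. Phys. B {\bf 231}, 269-295 (1984).
\item[{[Ri]}] V. Rivasseau, Construction and Borel summability of planar
4-dimensional Euclidean field theory, Commun. Math. Phys. {\bf 95}, 445-486
(1984).
\item[{[RS]}] M. Reed and B. Simon, Methods of Modern Mathematical Physics IV,
Academic Press, New York 1978.
\item[{[Sh]}] A. M. Shalaby, Instanton versus renormalon dominance in the
large-order behavior of $O(N)$-symmetric $\phi^4$ theory, arXiv:2611.35873.
\item[{[Sy]}] K. Symanzik, Small distance behaviour in field theory and power
counting, Commun. Math. Phys. {\bf 18}, 227-246 (1970).
\item[{[tH]}] G. 't Hooft, Can we make sense out of ``Quantum Chromodynamics''?,
in: The Whys of Subnuclear Physics, A. Zichichi ed., Plenum Press, New York
1979.
\item[{[We]}] C. Wetterich, Exact evolution equation for the effective
potential, Phys. Lett. B {\bf 301}, 90-94 (1993).
\end{itemize}

\end{document}
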